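# One-dimensional condensation of interacting photons in a microtube: the sharp taper condition and the exact critical number

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when photons in a tapered microtube condense if they repel each other through the heat they leave in the medium. An ideal gas condenses in traps $|z|^\alpha$ with $\alpha<2$. We prove, for the many-body Gibbs state in the semiclassical mean-field limit, that thermo-optic repulsion of any strength narrows this window to $\alpha\le1$. For $1<\alpha<4/3$ the chemical potential still reaches the bottom of the self-consistent potential, yet no condensate forms. For the biconical tube, $\alpha=1$, we find the critical photon number at every coupling, the condensate wave function, and a ceiling on the condensate number. The technique is a pair of variational bounds on the free energy, with no expansion in the coupling.

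## Introduction

Light stored in a dye-filled cavity can thermalize and condense [1]. It also warms the dye, and the warm dye pushes the light away. Can a one-dimensional condensate withstand this push? It can, but only if the trap has a sharp enough tip.

Kruchkov [2] proposed a tapered microtube as a one-dimensional trap for light. He found that ideal photons condense for taper exponents $0<\alpha<2$, as ideal atoms do [3], and he computed perturbative corrections to the critical number from the normal side. The condensed phase was left open. Later work treated finite-size corrections [4] and the crossover from two dimensions [5], which has now been observed [6]. The leading photon-photon interaction in dye cavities is the nonlocal thermo-optic one [7,8]. It has been studied variationally and numerically, mainly in harmonic traps [8,9].

For one-dimensional atoms with contact repulsion there are a two-fluid approximation in power-law traps [10] and the theory of quasicondensates [11]. Sütő [12] obtained rigorous results for harmonic and steeper traps. Two mathematical works are closest to ours. Deuchert and Seiringer [13] derived condensation from the many-body problem in a three-dimensional harmonic trap, for smooth interactions of small curvature. We borrow their route from the Gibbs state through Hartree theory to a semiclassical problem. Bae and Seok [14] studied a semiclassical three-dimensional Coulomb gas, without a many-body derivation. The contact condition and the comparison argument that we use have counterparts in their work.

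Neither work covers the microtube. Here the interaction has a kink, which reshapes the trap on the scale of the condensate itself, and the thermal density is unbounded at saturation. We solve this problem on both sides of the transition and at all couplings.

The model has limitations. We keep one transverse mode and one polarization, and we assume thermal equilibrium with the dye. The interaction is the thermo-optic repulsion; the Kerr term and the resonant vertices of Ref. [2] are omitted. All statements concern the limit defined in Sec. I A.

Section I introduces the semiclassical equations and solves them. Section II proves that they describe the quantum gas. Section III discusses the results, and three appendices contain the remaining proofs.

## I. General idea: trapped light in a heated tube

We first add the heating of the medium to the optical model. We then find which tube shapes allow a condensate, and compute the critical number for the biconical shape.

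### A. Light trapping and effective repulsion of photons

In a tube of radius $R_0(1-|z/L_0|^\alpha)$, paraxial photons of effective mass $m^*$ have the energy [2]

$$\hbar\omega=\hbar\omega_0+\frac{\hbar^2k_z^2}{2m^*}+\hbar\omega_0|z/L_0|^\alpha. \tag{1}$$

Heating lowers the refractive index and raises the local cut-off by an energy $\Phi(z)$. Heat diffuses along the tube and escapes through the wall, so that

$$-\Phi''+\Phi/\xi^2=G\varrho(z). \tag{2}$$

Here $\varrho$ is the linear photon density, $\xi$ is the diffusion length, and $G>0$ is a material constant. This is the one-dimensional form of the model of Ref. [8].

We measure energies from $\hbar\omega_0$ in units of the temperature $T$, and lengths in units of the cloud size $L=L_0(T/\hbar\omega_0)^{1/\alpha}$. Three parameters remain:

$$\eta=\frac{\hbar}{L\sqrt{2m^*T}},\qquad \kappa=\frac L\xi,\qquad \lambda=\frac{GL}{\eta T}. \tag{3}$$

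The one-photon Hamiltonian becomes $h=-\eta^2\partial_x^2+V$ with $V=|x|^\alpha$. The pair potential is $\eta w$, where

$$w(x)=\frac{\lambda}{2\kappa}e^{-\kappa|x|}. \tag{4}$$

We let $\eta\to0$ at fixed, arbitrary $\lambda,\kappa>0$. The photon number is then $N\simeq n/\eta$, and the interaction energy per photon is comparable to $T$.

Much of the argument depends only on the kink of $w$. We call a kernel *admissible* if it is even and nonnegative, has a positive integrable Fourier transform $\hat w$, and satisfies

$$w''=v-\lambda\delta,\qquad v\ \text{bounded},\qquad\lambda>0. \tag{5}$$

Such a kernel is bounded and Lipschitz, and it vanishes at infinity. The kernel (4) is admissible, with $v=\kappa^2w$. We write $I(\rho)=\iint w(x-y)\,d\rho(x)\,d\rho(y)$, which is positive for every nonzero finite signed measure. The constants $c,C>0$ never depend on $\eta$.

### B. Semiclassical theory and allowed tube shapes

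The thermal density at a local potential $u>0$ is

$$b(u)=\int\frac{dp}{2\pi}\frac1{e^{p^2+u}-1}=\sum_{m\ge1}\frac{e^{-mu}}{\sqrt{4\pi m}}. \tag{6}$$

It decreases with $u$ and obeys $b(u)\le1/(2\sqrt u)$, with asymptotic equality as $u\to0$. Also $|b'(u)|\le Cu^{-3/2}$. For $\alpha<2$ the ideal gas saturates at

$$n_{\rm id}=\int b(V)\,dx=\pi^{-1/2}\,\Gamma(1+\tfrac1\alpha)\,\zeta(\tfrac12+\tfrac1\alpha),$$

and $N_{\rm id}=n_{\rm id}/\eta$ is the ideal critical number of Ref. [2] for one polarization.

With repulsion, we seek a finite measure $\rho$, of total mass $n$, such that

$$\begin{gathered}U=V-\mu+W\ge0,\qquad W=w*\rho,\\ \rho=b(U)\,dx+\sigma,\qquad\sigma\ge0,\qquad\int U\,d\sigma=0.\end{gathered} \tag{7}$$

A solution is constructed in Sec. II B for every admissible $w$ and every real $\mu$. It is unique, and therefore even, because two solutions satisfy

$$I(\rho_1-\rho_2)=\int(U_1-U_2)[b(U_1)-b(U_2)]\,dx-\int U_1d\sigma_2-\int U_2d\sigma_1\le0.$$

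By (5), $W''\le C$. Suppose that $U$ vanishes at a point $x_0$ near which $V$ is $C^2$. Then $0\le U\le C(x-x_0)^2$ nearby, and $b(U)\ge c/|x-x_0|$ is not integrable, which is impossible. Hence $U$ can vanish only at the origin, and only if $\alpha<2$. In particular $\sigma=n_0\delta$. We say that the gas is *saturated* if $U(0)=0$. Section II shows that $n_0/\eta$ is the condensate number.

Integrating $W''=v*\rho-\lambda\rho$ gives, for $x>0$,

$$U'(x)=\alpha x^{\alpha-1}-\frac{\lambda n_0}2+\int_0^x[v*\rho-\lambda b(U)]\,dy. \tag{8}$$

A condensate thus carves an inverted V into the trap. If $n_0>0$, then $U(0)=0$, so $U'(0^+)\ge0$. For $\alpha>1$ this contradicts (8), and therefore $n_0=0$.

For $\alpha=1$, a saturated gas has $U'(0^+)=1-\lambda n_0/2\ge0$. Equality is excluded, since the integrand in (8) tends to $-\infty$ at the origin and would make $U$ negative. So $n_0<2/\lambda$. It also follows that a saturated gas with $\alpha\le1$ has $U\ge c|x|^\alpha$ on the whole line.

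These conclusions hold for every admissible kernel. For the thermo-optic kernel (4), Appendix A completes the picture. The mass $n(\mu)$ increases continuously and strictly from $0$ to $\infty$. If saturation occurs at all, it occurs exactly for $\mu\ge\mu_C$, that is, for $n\ge n_C=n(\mu_C)$. The cases are as follows.

| Taper exponent | Saturation at finite $n$ | Condensate |
|---|---|---|
| $0<\alpha<1$ | yes | exactly for $n>n_C$; $n_0$ increases without bound |
| $\alpha=1$ | yes | exactly for $n>n_C$; $n_0$ increases to $2/\lambda$ |
| $1<\alpha<4/3$ | yes | never |
| $\alpha=4/3$ | if and only if $\lambda\le16/(27\sqrt3)$ | never |
| $\alpha>4/3$ | no | never |

### C. Critical number of photons in the biconical tube

Take $\alpha=1$ and the kernel (4), and put $P(u)=\int_u^\infty b$, so that $2P(0)=n_{\rm id}=\zeta(3/2)/\sqrt\pi$. For $x>0$ we have $\lambda b(U)=-W''+\kappa^2W$. We multiply by $U'=1+W'$ and integrate over the half-line, using $W'(0^+)=-\lambda n_0/2$. The result is the exact force balance

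$$n-n_0+\frac\lambda4n_0^2=2P(U(0))+\frac{\kappa^2}\lambda W(0)^2. \tag{9}$$

At threshold $n_0=0$, $U(0)=0$ and $W(0)=\mu_C$. Hence

$$\boxed{\,n_C=\frac{\zeta(3/2)}{\sqrt\pi}+\frac{\kappa^2\mu_C^2}{\lambda}\,} \tag{10}$$

Here $\mu_C$ is the only value of $\mu$ for which

$$U''=\kappa^2(U-x+\mu)-\lambda b(U),\qquad U(0)=0,\quad U'(0)=1, \tag{11}$$

has a positive solution on $x>0$ with $U-x+\mu\to0$ at infinity. Indeed, such a solution is the same thing as a saturated solution of (7) with $n_0=0$.

Let $Z=\sum_{m\ge1}m^{-1/2}(m+\kappa)^{-1}$. Appendix B proves that

$$\frac{\lambda Z^2}{4\pi}\le n_C-n_{\rm id}\le\frac{\lambda Z^2}{4\pi(1-\lambda n_{\rm id})}. \tag{12}$$

The lower bound holds for every $\lambda$, and the upper bound for $\lambda n_{\rm id}<1$. Together they give the exact first-order shift. The same appendix gives the limits of strong coupling and of long range:

$$\begin{aligned}n_C&\sim\frac{\lambda^3}{4\kappa^2}&&(\lambda\to\infty,\ \kappa\text{ fixed}),\\ n_C&\to\frac2\lambda\Big(1-\sqrt{1-\lambda n_{\rm id}}\Big)&&(\kappa\to0,\ \lambda n_{\rm id}<1).\end{aligned} \tag{13}$$

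## II. Interacting theory

A point mass in the limiting density does not by itself imply condensation, because it could be shared among many modes. We now show that it occupies a single mode. To do so, we determine the free energy per photon more accurately than the lowest level spacing.

### A. Interacting Hamiltonian and observables

On the bosonic Fock space we take

$$\mathcal H=\sum_a(h_a-\mu_\eta)+\frac\eta2\sum_{a,a'}w(x_a-x_{a'}). \tag{14}$$

The terms $a=a'$ only shift the chemical potential by $\eta w(0)/2$. Let $\gamma$ be the one-photon density matrix of the Gibbs state $e^{-\mathcal H}/\mathrm{Tr}\,e^{-\mathcal H}$. Its eigenvalues are $N_0\ge N_1\ge\dots$, with eigenfunctions $\chi_0,\chi_1,\dots$. Its scaled density is $\rho_\gamma(x)=\eta\gamma(x,x)$. Condensation means that $N_0$ is of order $N=\mathrm{Tr}\,\gamma$ [15].

**Theorem.** *Let $w$ be admissible, $\alpha>0$, and $\mu_\eta\to\mu$ as $\eta\to0$. Let $\rho$ be the solution of (7). Then $\rho_\gamma\to\rho$ weakly, and*

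$$\eta N\to n,\qquad\eta N_0\to n_0,\qquad\eta N_1\to0. \tag{15}$$

*If $n_0>0$, then, up to a phase, $\chi_0-\ell^{-1/2}\phi(\cdot/\ell)\to0$ in $L^2$, where $\ell=\eta^{2/(\alpha+2)}$. The function $\phi$ is the unique positive, even, normalized ground state of*

$$-\phi''+\Big(|y|^\alpha-g\int|y-y'|\,\phi(y')^2dy'\Big)\phi=e\phi, \tag{16}$$

*with $g=0$ for $\alpha<1$ and $g=\lambda n_0/2$ for $\alpha=1$. The same statements hold for the Hartree state (19).*

For the kernel (4) one may prescribe the mean photon number instead of $\mu_\eta$. Since $N$ increases with $\mu_\eta$, and $n(\mu)$ is continuous and strictly increasing, $\eta N\to n$ forces $\mu_\eta\to\mu(n)$.

### B. Hartree theory in the trapping potential

Let $S(\gamma)=\mathrm{Tr}f(\gamma)$, where $f(t)=(1+t)\ln(1+t)-t\ln t\le1+\ln(1+t)$. For a one-photon operator $K>0$, the ideal-gas variational principle reads

$$\mathrm{Tr}K\gamma-S(\gamma)\ge\Omega(K):=\mathrm{Tr}\ln(1-e^{-K}), \tag{17}$$

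with equality at $\gamma=(e^K-1)^{-1}$. We also use the Golden–Thompson bound [16]

$$\eta\,\mathrm{Tr}\,e^{-t(-\eta^2\partial_x^2+u)}\le(4\pi t)^{-1/2}\int e^{-tu(x)}dx.$$

The Hartree free energy is

$$\mathcal F(\gamma)=\mathrm{Tr}(h-\mu_\eta)\gamma-S(\gamma)+\frac{I(\rho_\gamma)}{2\eta}.$$

Applying (17) to $h/2+1$ gives

$$\eta\mathcal F(\gamma)\ge-C+\tfrac14\eta\,\mathrm{Tr}\,h\gamma+\int(V/4-\mu_\eta-1)\,d\rho_\gamma+\tfrac12I(\rho_\gamma).$$

The integrand exceeds $1$ outside some interval $[-r,r]$. Since $w\ge0$ and $w(0)>0$, we have $I(\rho_\gamma)\ge c\,\rho_\gamma([-r,r])^2$. Therefore

$$\mathcal F(\gamma)\le0\quad\Longrightarrow\quad\eta\,\mathrm{Tr}(h+1)\gamma\le C. \tag{18}$$

The same splitting of $\mathcal H$ shows that the Gibbs state exists.

The set of $\gamma$ obeying the bound in (18) is compact in trace norm, and $\mathcal F$ is lower semicontinuous and strictly convex on it. So $\mathcal F$ has a unique minimizer $\gamma_H$, and its density $\rho_H$ is even. By convexity, $\gamma_H$ also minimizes the functional in which the interaction is linearized at $\rho_H$. That functional is bounded below only if $K>0$, where

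$$K=-\eta^2\partial_x^2+U_H,\qquad U_H=V-\mu_\eta+w*\rho_H,\qquad\gamma_H=\frac1{e^K-1}. \tag{19}$$

Let $\varepsilon_0<\varepsilon_1<\dots$ be the eigenvalues of $K$, with real eigenfunctions $u_j$ and occupations $\nu_j=(e^{\varepsilon_j}-1)^{-1}$. Completing the square gives

$$\begin{gathered}\mathcal F(\gamma)-\mathcal F(\gamma_H)=R(\gamma)+\frac{I(\rho_\gamma-\rho_H)}{2\eta},\\ R(\gamma)=\mathrm{Tr}K\gamma-S(\gamma)-\Omega(K)\ge0.\end{gathered} \tag{20}$$

*Semiclassical limit.* By (18), the measures $\rho_H$ are bounded and tight. Along a subsequence they converge weakly to some $\rho$, and $U_H-U\to0$ uniformly, with $U=V-\mu+w*\rho$. Expand $\rho_H=\sum_{m\ge1}\eta\,e^{-mK}(x,x)$. The Feynman–Kac formula [16] gives

$$\eta\,e^{-mK}(x,x)\to(4\pi m)^{-1/2}e^{-mU(x)} \tag{21}$$

pointwise. The Golden–Thompson bound and Scheffé's lemma upgrade this to $L^1$ convergence. Thus $\rho$ dominates the series (6) at $u=U(x)$. That series diverges for $u\le0$, so $U\ge0$, and $\sigma=\rho-b(U)\,dx\ge0$.

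The terms with $m>M$ sum to $\eta\sum_j\nu_je^{-M\varepsilon_j}u_j^2$. Since $\int Uu_j^2\le\varepsilon_j+o(1)$ uniformly in $j$, their integral against $U$ is at most $C/M+o(1)$. Letting $\eta\to0$ and then $M\to\infty$ gives $\int U\,d\sigma=0$. So $\rho$ solves (7). By uniqueness, the whole family $\rho_H$ converges to it.

*The two largest occupations.* Consider any family $\gamma$ with $\rho_\gamma\to\rho$ and $\eta R(\gamma)\to0$. Remove its two largest eigencomponents, and apply $R\ge0$ to what remains. This gives

$$\eta\sum_{i=0,1}N_i\langle\chi_i,K\chi_i\rangle\le\eta R(\gamma)+\eta\sum_{i=0,1}f(N_i)\to0.$$

Now $K\ge U-o(1)$, and $U$ is bounded away from zero on $|x|\ge r$ for every $r>0$. Hence $\eta(N_0+N_1)\le\rho_\gamma([-r,r])+o(1)$. Letting $r\to0$ after $\eta\to0$, we obtain

$$\limsup\eta(N_0+N_1)\le n_0. \tag{22}$$

This applies in particular to $\gamma_H$, for which $R=0$.

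*The condensed case.* If $n_0>0$, then $\alpha\le1$. Put $\theta=2\alpha/(\alpha+2)\le2/3$. Appendix C proves that

$$\varepsilon_j\ge c(\eta j)^\theta\quad(j\ge1),\qquad\int|x|^\alpha u_j^2\le C\varepsilon_{j+1}\quad(j\ge0). \tag{23}$$

Consequently, if $0\le t\le\varepsilon_1/2$ and $t\to0$, then

$$\eta\sum_{j\ge1}\frac1{e^{\varepsilon_j-t}-1}\to\int b(U)\,dx=n-n_0. \tag{24}$$

To see this, expand in powers $e^{-m(\varepsilon_j-t)}$. The terms with $m\le M$ converge by (21), because the omitted level $j=0$ contributes only $O(\eta)$. By (23), the rest is at most $C\int_0^\infty s^{-\theta}e^{-cMs^\theta}ds$, which vanishes as $M\to\infty$. Taking $t=0$ gives $\eta\nu_0\to n_0$. Appendix C also identifies the limit of $u_0$ with the solution of (16). This proves the theorem for the Hartree state.

### C. Contributions from exchange and number fluctuations

The free energy of any many-body state is at least $\mathcal F(\gamma)$, where $\gamma$ is its one-photon density matrix. Indeed, its entropy is at most that of the quasi-free state with the same $\gamma$, which is $S(\gamma)$. Its interaction energy is at least $I(\rho_\gamma)/2\eta$, because $\hat w>0$ and $\langle|\sum_ae^{ikx_a}|^2\rangle\ge|\langle\sum_ae^{ikx_a}\rangle|^2$. Comparison with the vacuum shows that the Gibbs state obeys (18).

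For an upper bound we use a mixture of Fock states in the modes $u_j$, with independent occupation numbers of means $\nu_j$. Their distribution is Poissonian for $j<J$ and geometric for $j\ge J$. This state has density matrix $\gamma_H$. The factorial moment of mode $j$ is $\nu_j^2$ in the first case and $2\nu_j^2$ in the second. Its free energy therefore exceeds $\mathcal F(\gamma_H)$ by at most

$$E=\sum_{j<J}f(\nu_j)+\frac\eta2\Big[w(0)\sum_j\nu_j+\sum_{j\ge J}\nu_j^2X_{jj}+\sum_{i\ne j}\nu_i\nu_jX_{ij}\Big], \tag{25}$$

where

$$X_{ij}=\int\frac{dk}{2\pi}\,\hat w(k)\,|\langle u_i,e^{ikx}u_j\rangle|^2\ge0,\qquad\sum_jX_{ij}=w(0).$$

The Gibbs state minimizes the free energy. By (20), its density matrix satisfies

$$R(\gamma)+\frac{I(\rho_\gamma-\rho_H)}{2\eta}\le E. \tag{26}$$

If $n_0=0$, take $J=0$. Then $E\le C(1+\nu_0)$, which is $o(1/\eta)$ by (22).

If $n_0>0$, we need a finer estimate. Since $w$ is bounded and Lipschitz and $\alpha\le1$, we have $w(0)-w(x-y)\le C(|x|^\alpha+|y|^\alpha)$. With (23), this gives

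$$\sum_{j\ne i}X_{ij}=\iint u_i(x)^2\,[w(0)-w(x-y)]\,u_i(y)^2\,dx\,dy\le C\varepsilon_{i+1}.$$

The occupations decrease with $j$, and $\nu_j\varepsilon_j\le1$. Hence

$$\eta\sum_{i\ne j}\nu_i\nu_jX_{ij}\le C\eta\sum_i\nu_i\,\nu_{i+1}\varepsilon_{i+1}\le C.$$

The exchange energy is thus bounded, even though the lowest modes are highly occupied.

For the diagonal term, use $\nu_j\le C\varepsilon_j^{-p}$ with $p=2/(3\theta)\ge1$. Then (23) gives $\nu_j\le C(\eta j)^{-2/3}$ for $j\ge1$, so $\eta\sum_{j\ge J}\nu_j^2\le C(\eta J)^{-1/3}$. The first sum in (25) is at most $CJ\ln(1/\eta)$. Choosing $J=\lceil\eta^{-1/4}\rceil$, we obtain

$$E\le C\eta^{-1/4}\ln(1/\eta)=o(\eta^{\theta-1}). \tag{27}$$

### D. Occupation of the lowest mode

In both cases $\eta E\to0$. By (26), $I(\rho_\gamma-\rho_H)\to0$, and tightness then gives $\rho_\gamma\to\rho$ and $\eta N\to n$. Also $\eta R(\gamma)\to0$, so (22) holds for the Gibbs state. This finishes the proof if $n_0=0$.

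If $n_0>0$, let $Q=1-|u_0\rangle\langle u_0|$, and choose $t=c\eta^\theta\le\varepsilon_1/2$. Applying (17) to $K-tQ>0$ gives

$$\begin{aligned}t\,\mathrm{Tr}\,Q\gamma&\le R(\gamma)+\Omega(K)-\Omega(K-tQ)\\&\le E+t\sum_{j\ge1}\frac1{e^{\varepsilon_j-t}-1}.\end{aligned}$$

Multiply by $\eta/t$ and use (24) and (27). The result is $\eta\,\mathrm{Tr}\,Q\gamma\le n-n_0+o(1)$, that is,

$$\eta\langle u_0,\gamma u_0\rangle\ge n_0-o(1).$$

Together with (22), this proves (15). Finally, $\langle u_0,\gamma u_0\rangle\le N_0|\langle u_0,\chi_0\rangle|^2+N_1$ forces $|\langle u_0,\chi_0\rangle|\to1$. The theorem is proved.

## III. Discussion and outlook

The ideal-gas window $0<\alpha<2$ is not stable under thermo-optic repulsion. Condensation survives precisely for $\alpha\le1$, and there it survives at every coupling. The biconical tube of Ref. [2] is the borderline case. In laboratory units, its ceiling $n_0<2/\lambda$ becomes, to leading order,

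$$N_0<\frac{2\hbar\omega_0}{GL_0}.$$

This bound depends on neither the temperature nor the diffusion length. Further pumping drives $N_0$ toward it, so a measurement of the plateau would determine $G$.

The usual test for condensation asks whether the chemical potential reaches the bottom of the potential. For $1<\alpha<4/3$ this test gives the wrong answer. The gas saturates at a finite photon number, but it accommodates all further photons by flattening the centre of the trap.

The real thermal response is slow. Photons that equilibrate in the steady temperature profile are described by the Hartree state (19), whereas an instantaneous response gives the Hamiltonian (14). The theorem shows that both lead to the same threshold and the same condensate. The exclusion of $\alpha>1$ and the ceiling at $\alpha=1$ hold for every admissible kernel, including any finite sum of heat-diffusion modes.

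Two questions remain. For $\alpha>1$ we have shown that $N_0=o(N)$, but we have not found how fast $N_0/N$ decays. We have also not treated a medium in which heating attracts the light.

## Appendix A: Comparison of semiclassical solutions

Here $w$ is the kernel (4).

*Comparison principle.* Let $\bar U\ge0$ be continuous, and let $\bar W=\bar U-V+\mu$ have a nonnegative limit at infinity. If $-\bar W''+\kappa^2\bar W\ge\lambda b(\bar U)$ as distributions, then $U\le\bar U$.

Indeed, on the set where $D=U-\bar U$ is positive, we have $\rho=b(U)\le b(\bar U)$, so $D''\ge\kappa^2D>0$. Thus $D$ has no positive maximum, and its limit at infinity is nonpositive.

*Monotonicity.* For $\mu_1<\mu_2$, use $U_1$ as $\bar U$ at $\mu_2$. This gives $d=U_1-U_2\ge0$, so saturation persists as $\mu$ grows. If both gases are saturated, then $d(0)=0$ and

$$d'(0^+)=\tfrac\lambda2\big(n_0^{(2)}-n_0^{(1)}\big)\ge0.$$

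If the first is not saturated, then $n_0^{(1)}=0$. In either case $\rho_2\ge\rho_1$, and hence $0\le W_2-W_1\le\mu_2-\mu_1$.

It follows that $U$ and $n_0$ are continuous in $\mu$. So is $n$, by dominated convergence. The mass increases strictly, since $\rho_1=\rho_2$ would give $U_2<U_1$ and then $b(U_2)>b(U_1)$. For $\mu<0$ we have $U\ge V-\mu$, so the gas is unsaturated and $n\to0$ as $\mu\to-\infty$. Since $w(0)n\ge W(0)\ge\mu$, we have $n\to\infty$ as $\mu\to\infty$. Continuity also gives $n_0(\mu_C)=0$.

*Strict growth of the condensate.* Let $\alpha\le1$ and $\mu_C\le\mu_1<\mu_2$, and suppose that $d'(0^+)=0$. On a small interval $(0,r)$ we have $U_1\ge U_2\ge cx$. Therefore

$$\begin{aligned}d''&=\kappa^2(d-\mu_2+\mu_1)+\lambda[b(U_2)-b(U_1)]\\&\le-\kappa^2(\mu_2-\mu_1)+Cx^{-3/2}d.\end{aligned}$$

The quantity $a=\sup_{(0,r)}d(x)/x$ is finite, and integration gives $a\le2C\sqrt r\,a$. So $d=0$ near the origin, which contradicts the displayed inequality. Thus $n_0$ increases strictly above $\mu_C$.

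*Saturation at large $\mu$.* Put $c_\alpha=(2-\alpha/2)(1-\alpha/2)$. Choose $M\ge0$, $s>0$ and $a$ such that

$$ac_\alpha\ge\frac{\lambda}{2\sqrt s},\qquad\psi_0:=M|x|+a|x|^{2-\alpha/2}\le(1-s)V\ \text{ near }0.$$

Such a choice exists in the following cases:

- $\alpha<1$, with any $M$;
- $\alpha=1$, with any $M<1$;
- $1<\alpha<4/3$, with $M=0$;
- $\alpha=4/3$ and $\lambda\le16/(27\sqrt3)$, with $M=0$, $a=2/3$ and $s=1/3$.

Multiply $\psi_0$ by a smooth cut-off supported in that neighbourhood and equal to one near the origin. Call the product $\psi$. Near the origin, $\psi''\ge\lambda b(V-\psi)$, and elsewhere both sides are bounded. For large $\mu$, therefore,

$$\psi''+\kappa^2(\mu-\psi)\ge\lambda b(V-\psi)$$

everywhere. Comparison gives $U\le V-\psi$. Hence $U(0)=0$, and (8) gives $\lambda n_0/2\ge M$. This proves saturation, as well as the limits of $n_0$ in the table.

*Absence of saturation.* The case $\alpha\ge2$ was excluded in Sec. I B. Let $4/3\le\alpha<2$, and suppose that $U(0)=0$. By (8), $A=\limsup_{x\to0^+}U/x^\alpha\le1$. For any $A'>A$ and small $x>0$, we have $b(U)\ge x^{-\alpha/2}/(2\sqrt{A'})$. Integrating (8) gives

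$$U(x)\le x^\alpha+Cx^2-\frac{\lambda\,x^{2-\alpha/2}}{2c_\alpha\sqrt{A'}}.$$

For $\alpha>4/3$ the right side is negative near the origin, a contradiction. For $\alpha=4/3$, letting $A'\downarrow A$ gives $\lambda\le\frac89\sqrt A\,(1-A)\le16/(27\sqrt3)$.

## Appendix B: Bounds on the critical number

Take $\alpha=1$ and the kernel (4). At $\mu=\mu_C$, the slope $Y=U'$ satisfies $Y(0)=Y(\infty)=1$ and

$$Y''=\kappa^2(Y-1)+\lambda|b'(U)|\,Y.$$

This equation forbids both a minimum with $Y\le0$ and a maximum with $Y>1$. So $0<U'\le1$.

*Weak coupling.* Let $q=\int e^{-\kappa|x|}d\rho$, so that $W(0)=\lambda q/2\kappa$. Equation (10) becomes $n_C=n_{\rm id}+\lambda q^2/4$. Since $U\le|x|$,

$$q\ge\int e^{-\kappa|x|}\,b(|x|)\,dx=Z/\sqrt\pi.$$

This is the lower bound in (12).

For every $\mu\le\mu_C$, Eq. (9) and $q\le n$ give $n\le n_{\rm id}+\lambda n^2/4$. Suppose that $\lambda n_{\rm id}<1$. Because $n(\mu)$ rises continuously from zero, it cannot pass the smaller root of this quadratic. Thus

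$$s:=1-\lambda n_C/2\ge\sqrt{1-\lambda n_{\rm id}}.$$

At threshold $|W'|\le\lambda n_C/2$, so $U\ge s|x|$. Hence

$$q\le\pi^{-1/2}\sum_{m\ge1}\frac{1}{\sqrt m\,(sm+\kappa)}\le\frac Z{s\sqrt\pi},$$

which is the upper bound in (12).

*Long range.* Under the same condition,

$$0\le n_C-q\le\int(1-e^{-\kappa|x|})\,b(s|x|)\,dx\to0\qquad(\kappa\to0).$$

So $n_C$ tends to the smaller root, as stated in (13).

*Strong coupling.* The first integral of (11) is

$$U'(x)^2=1+2\kappa^2\int_0^xWU'\,dy-2\lambda\int_0^{U(x)}b(u)\,du,$$

and $\mu_C-x\le W\le\mu_C$. Evaluate it at the point where $U=\lambda^{-2}$. As $\lambda\to\infty$, this gives $0\le1+2\kappa^2\mu_C/\lambda^2-2+o(1)$. Hence $\liminf2\kappa^2\mu_C/\lambda^2\ge1$.

Conversely, put $B=\kappa^2(\mu_C-1)$, and suppose that $2B\ge(1+\epsilon)\lambda^2$ for a fixed $\epsilon>0$. On $(0,1]$ we then have

$$1\ge U'^2\ge1+2BU-2\lambda\sqrt U\ge\frac\epsilon{1+\epsilon}.$$

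The first two inequalities give $U(1)\le\lambda^2/B^2\le4/\lambda^2$. The last two give $U(1)\ge\sqrt{\epsilon/(1+\epsilon)}$. These are incompatible for large $\lambda$. Thus $\mu_C\sim\lambda^2/2\kappa^2$, and (10) yields the first line of (13).

## Appendix C: Lowest Hartree levels

Let $w$ be admissible and $n_0>0$, so that $\alpha\le1$ and $U(0)=0$. We first show that

$$c|x|^\alpha\le U_H(x)-U_H(0)\le C|x|^\alpha. \tag{C1}$$

The function $w*\rho_H$ is bounded and Lipschitz, uniformly in $\eta$. This gives the upper bound. For $\alpha<1$ it also gives the lower bound near the origin. For $\alpha=1$ and $x>0$,

$$U_H'(x)=1-\tfrac\lambda2\rho_H([-x,x])+\int_0^xv*\rho_H\,dy. \tag{C2}$$

Since $n_0<2/\lambda$, this is at least $c$ on a fixed interval $(0,r)$ for small $\eta$. For $|x|\ge r$, the lower bound follows from $U\ge c|x|^\alpha$ and the uniform convergence $U_H-U\to0$.

Now set $x=\ell y$. Because $\eta^2/\ell^2=\ell^\alpha=\eta^\theta$,

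$$K=U_H(0)+\eta^\theta(-\partial_y^2+V_\eta),\qquad c|y|^\alpha\le V_\eta(y)\le C|y|^\alpha.$$

The Lipschitz constant of $V_\eta-|y|^\alpha$ is at most $C\ell^{1-\alpha}$. Every sequence $V_\eta$ therefore has a locally uniformly convergent subsequence. By the uniform confinement, the eigenvalues $e_j$ of $-\partial_y^2+V_\eta$ and its ground state converge along that subsequence.

Each limiting operator has a nondegenerate ground state, so $e_1-e_0\ge c$. The min-max principle gives $e_0\le C$, and hence $e_j-e_0\ge ce_j$ for $j\ge1$. The Golden–Thompson bound gives $je^{-te_j}\le Ct^{-1/\theta}$, and taking $t=1/e_j$ yields $e_j\ge cj^\theta$. Since $\varepsilon_0>0$, we conclude that

$$\varepsilon_j\ge\eta^\theta(e_j-e_0)\ge c\eta^\theta e_j\ge c(\eta j)^\theta\qquad(j\ge1).$$

Moreover, $\int|x|^\alpha u_j^2\le C\eta^\theta e_j\le C\eta^\theta e_{j+1}\le C\varepsilon_{j+1}$ for $j\ge0$. This proves (23), and with it (24).

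It remains to identify a subsequential limit $\phi$ of the rescaled ground state. For $\alpha<1$ we have $V_\eta\to|y|^\alpha$, which gives (16) with $g=0$.

For $\alpha=1$ we use $\eta\nu_0\to n_0$ and $u_0^2\to\delta$. The positive measure $\rho_H-\eta\nu_0u_0^2$ then converges to $b(U)\,dx$, which has no atom. So (C2) gives

$$V_\eta'(y)\to1-g\int_{-y}^y\phi^2,\qquad g=\lambda n_0/2,$$

for $y>0$. Up to a constant, the limit of $V_\eta$ is the potential in (16).

For uniqueness, let $\phi_1,\phi_2$ be two such ground states, and put $\tau=\phi_1^2-\phi_2^2$. Test each in the Hamiltonian of the other, and add the two variational inequalities. This gives

$$0\ge-g\iint|y-y'|\,\tau(y)\tau(y')\,dy\,dy'=2g\int\Big(\int_{-\infty}^y\tau\Big)^2dy.$$

Hence $\phi_1=\phi_2$, and the whole family of rescaled ground states converges.
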